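\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}

\title[A short proof of the sharp bound for non-averaging sets]{A short proof of the sharp bound for the Erd\H{o}s--Straus non-averaging set problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set is \emph{non-averaging} if none of its elements is the mean of some of the others. Pham and Zakharov proved that the maximum size of a non-averaging subset of $\{1,\ldots,n\}$ is $n^{1/4+o(1)}$, and they found the corresponding exponent for boxes of every fixed dimension. We give a short, self-contained proof of both results. It replaces the Conlon--Fox--Pham structure theorem for subset sums by the construction of a single character, which lifts a non-averaging set to one of much smaller volume in the next dimension.
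\end{abstract}

\maketitle

\section{Introduction}

A finite set $A$ of integers, or of points in $\R^d$, is called \emph{non-averaging} if no $a\in A$ is the mean of a nonempty subset of $A\setminus\{a\}$. Erd\H{o}s and Straus \cite{EStr,Str} raised the problem of estimating $h(n)$, the maximum size of a non-averaging subset of $[n]=\{1,\ldots,n\}$.

Abbott \cite{Abb} proved that $h(n)\gg n^{1/5}$, and Bosznay \cite{Bosz} improved this to $h(n)\gg n^{1/4}$ by projecting a parabola to the line. One version of Bosznay's example is
\begin{equation}\label{eq:bosznay}
\{q^3i+i^2:~1\le i\le q\}\subset[2q^4].
\end{equation}
Suppose that its $i$-th element is the mean of the elements indexed by $J$. Then $\sum_{j\in J}(j^2-i^2)=-q^3\sum_{j\in J}(j-i)$. The left side has absolute value less than $q^3$, so both sums vanish. Hence $\sum_{j\in J}(j-i)^2=0$ and $J=\{i\}$.

Upper bounds have come from the study of subset sums. For a finite set $X$, write
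\[
\sigma(X)=\sum_{x\in X}x,\qquad \Sigma(X)=\{\sigma(S):~S\subseteq X\}.
\]
Then $A$ is non-averaging exactly when, for each $a\in A$, no nonempty subset of $(A-a)\setminus\{0\}$ has sum zero. Erd\H{o}s and Straus \cite{EStr} obtained $h(n)\ll n^{2/3}$, and Erd\H{o}s and S\'ark\"ozy \cite{ES} obtained $h(n)\ll(n\log n)^{1/2}$. Conlon, Fox and Pham removed the logarithm \cite{CFP1} and later reached $n^{\sqrt2-1+o(1)}$ \cite{CFP2}. Finally, Pham and Zakharov \cite{PZ} showed that Bosznay's exponent is the right one. The purpose of this paper is to give a simple proof of their theorem.

\begin{theorem}[Pham--Zakharov]\label{thm:main-0}
Every non-averaging subset of $[n]$ has at most $n^{1/4+o(1)}$ elements. Consequently, $h(n)=n^{1/4+o(1)}$.
\end{theorem}

The only earlier proof we know of is the one in \cite{PZ}. It rests on the main theorem of \cite{CFP2}, which places most of $A$ in a generalized arithmetic progression and finds a large dilate of that progression in $\Sigma(A)$. This is combined with a discrete John theorem, an iteration that makes the progression stable under passing to subsets, and a second iteration driven by convexity. Our proof uses no progressions and no inverse theorem from the literature. Its only analytic tool is Plancherel's identity.

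Here is an outline. We measure a set $A$ of lattice points by the volume $V(A)$ of its convex hull, normalized by the lattice that $A-A$ generates. To prove that $V(A)\gg|A|^\beta$ for non-averaging $A$, we pass to a subset for which the ratio of the two sides is essentially smallest. If the dimension $d$ satisfies $\beta(d-1)<d+1$, this subset must have a point well inside it, since otherwise a thin cap would have a smaller ratio. Make this point the origin. The other elements then point in all directions and yet have no zero sum. We show that there is always an arithmetic reason for this: some character is within $|A|^{-1+o(1)}$ of $1$ on most of $A$. Taking its argument as an extra coordinate produces a non-averaging set of dimension $d+1$ whose normalized volume is smaller by a factor of $|A|^{1-o(1)}$.

Thus convexity supplies the exponent $\frac{d+1}{d-1}$ in dimension $d$, and each lift adds $1$ to the exponent. Starting from the integers, we arrive at
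\[
\min_{d\ge2}\Big((d-1)+\frac{d+1}{d-1}\Big)=4.
\]
The argument can start in any dimension, so it also proves the second theorem of \cite{PZ}. By a \emph{box} in $\Z^d$ we mean a product of $d$ finite intervals of integers.

\begin{theorem}[Pham--Zakharov]\label{thm:main}
Put $\alpha_1=1/4$ and $\alpha_d=\frac{d-1}{d+1}$ for $d\ge2$. For each fixed $d$, every non-averaging subset $A$ of a box $B\subset\Z^d$ satisfies $|A|\le|B|^{\alpha_d+o(1)}$ as $|B|\to\infty$.
\end{theorem}

Keeping track of the constants gives the explicit bound $h(n)\le n^{1/4}e^{O(\sqrt{\log n})}$; see the remark at the end of the paper.

Several of the ideas come from earlier work. From \cite{PZ} we take the alternative between a dense cap and an interior point, and the plan of treating all dimensions together. Our Lemma \ref{lem:convex} is a variant of \cite[Lemma 1]{PZ}. Its short proof moves points outward along normals, as Dudley \cite{Dud} and Bronshtein and Ivanov \cite{BI} did to approximate convex bodies. Correcting an approximate subset sum with reserved elements is a technique used in \cite{CHMZ,CFP2,PZ}. We build the reserve by greedily enlarging sets of subset sums, a method going back to Erd\H{o}s and Heilbronn \cite{EH}. Lemma \ref{lem:character} adapts the argument of Alon and Milman \cite{AM} relating the diameter of a graph to its spectral gap. Turning a character into a lattice coordinate is standard in the study of Bohr sets \cite[Chapter 4]{TV}. Finally, the recent subset sum algorithm of Chen, Mao and Zhang \cite{CMZ} has a similar recursive shape: it shrinks the instance near the boundary and adds a coordinate in the interior. There the new coordinate is found using the theorem of \cite{CFP2}.

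\medskip

\noindent{\em Structure of the paper.} Section \ref{sec:convex} contains the geometric half of the argument. Section \ref{sec:structure}, which is independent of it apart from one definition, constructs the character. Section \ref{sec:non-averaging} combines the two to prove Theorems \ref{thm:main-0} and \ref{thm:main}.

\medskip

\noindent{\em Notations.} Each of $a\ll b$, $b\gg a$ and $a=O(b)$ means that $a\le Cb$ for a constant $C$, and subscripts list the parameters on which $C$ may depend. Logarithms are to base $2$, and $\|\cdot\|$ is the Euclidean norm. A \emph{lattice} $\Lambda$ in a Euclidean space is a discrete subgroup spanning the space, and $\det\Lambda$ is its covolume. A \emph{character} of $\Lambda$ is a homomorphism from $\Lambda$ to the complex unit circle.

\section{Convex geometry lemma}\label{sec:convex}

Let $A\subset\R^d$ be finite and let $c\in(0,1)$. We call $a\in A$ a \emph{$c$-deep point} of $A$ if, for every unit vector $u$, at least $c|A|$ points $x\in A$ satisfy $\langle x-a,u\rangle\ge c$.

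\begin{lemma}\label{lem:convex}
For all $d\ge1$ and $r\in(0,1)$ there is $c\gg_d r^{2d}$ with the following property. If a finite nonempty set $A\subset[-1,1]^d$ has no $c$-deep point, then some $A'\subseteq A$ satisfies
\[
|A'|\gg_d r^{d-1}|A|\qquad\text{and}\qquad\Vol_d(\conv A')\ll_d r^{d+1}.
\]
\end{lemma}

As in \cite{PZ}, the model case is a set spread evenly over a sphere, with $A'$ a cap of radius $r$. We find the cap by looking for a place where many outward normals nearly meet.

\begin{proof}
Partition $[-1,1]^d$ into $M\ll_d r^{-2d}$ cells of diameter at most $r^2$, and put $c=\min(r^2,\frac1{2M})$. Let $H$ be the set of points of $A$ whose cell contains at least $c|A|$ points of $A$. Then $|H|\ge|A|/2$.

For each $a\in H$ there is a unit vector $u_a$ such that fewer than $c|A|$ points $x\in A$ satisfy $\langle x-a,u_a\rangle\ge c$. So the cell of any $b\in H$ contains a point $x$ with $\langle x-a,u_a\rangle<c$, and therefore
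\begin{equation}\label{eq:normal}
\langle b-a,u_a\rangle\le2r^2\qquad\text{for all }a,b\in H.
\end{equation}

Let $T_a$ be the $r$-neighborhood of the segment $\{a+tu_a:~1\le t\le2\}$. These tubes lie in $[-4,4]^d$, and each has volume $\gg_d r^{d-1}$. By averaging, there is a set $A'\subseteq H$ with $|A'|\gg_d r^{d-1}|A|$ whose tubes have a common point. For any $a,b\in A'$ there are then $t,t'\in[1,2]$ such that
\begin{align*}
4r^2&\ge\|(a-b)+(tu_a-t'u_b)\|^2\\
&\ge\|a-b\|^2+2t\langle a-b,u_a\rangle+2t'\langle b-a,u_b\rangle.
\end{align*}
By \eqref{eq:normal}, each of the last two terms is at least $-8r^2$. It follows that $\|a-b\|^2\le20r^2$ and $|\langle a-b,u_a\rangle|\le6r^2$. Fixing $a$, we see that $A'$ lies in a rectangular parallelepiped with one side of length $12r^2$ and the other $d-1$ sides of length $10r$.
\end{proof}

\section{Structure theorem}\label{sec:structure}

This section is devoted to the following statement, which is all the additive structure we need.

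\begin{theorem}\label{thm:struc}
Let $\Lambda\subset\R^d$ be a lattice, and let $A\subset\Lambda\cap[-2,2]^d$ be a non-averaging set of size $m$ having $0$ as a $c$-deep point. Put
\[
N=|\Lambda\cap[-2m,2m]^d|,\qquad\delta=\frac{10^5\sqrt d\,(\log N)^2}{c^2m},
\]
and suppose that $\delta\le1$. Then there are a character $\chi$ of $\Lambda$ and a point $z\in\Lambda$ with $\|z\|\le4d/c$ such that
\begin{equation}\label{eq:struc}
|1-\chi(x)|<\delta\,|1-\chi(z)|
\end{equation}
for at least $0.9m$ elements $x\in A$.
\end{theorem}

For example, the character $e^{2\pi ix/q^3}$ is within $O(1/q)$ of $1$ on all $q$ elements of \eqref{eq:bosznay}. Any character very close to the trivial one is also nearly $1$ on $A$, but is of no use for lifting. The comparison with the bounded point $z$ will let us exclude such characters.

For a set $Y$ in an abelian group, let $W_s(Y)$ be the set of all sums $\pm y_1\pm\dots\pm y_t$ with $0\le t\le s$ and $y_1,\ldots,y_t\in Y$, where \emph{repetitions are allowed}. The proof of Theorem \ref{thm:struc} uses two lemmas about these sets.

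\subsection{Reduction to sums with repetition}

The first lemma says that a small reserve of elements, each used at most once, can imitate all short signed sums of the remaining elements.

\begin{lemma}\label{lem:reserve}
Let $s\ge\ell\ge1$ be integers, and let $X$ be a finite subset of an abelian group with $|\Sigma(X)|<2^\ell$. Then there are $R\subseteq X$ with $|R|\le32s\ell$ and $q\in\Sigma(R)$ such that
\[
q+W_s(X\setminus R)\subseteq\Sigma(R).
\]
\end{lemma}

\begin{proof}
We build disjoint sets $R_1,\ldots,R_{2s}\subseteq X$ one after another. Start with $R_i$ empty. As long as some element $x\in X$ not used so far satisfies $|\Sigma(R_i\cup\{x\})|>\frac{17}{16}|\Sigma(R_i)|$, add it to $R_i$. Since $(17/16)^{16}\ge2$, we have $|R_i|\le16\ell$. Let $R=R_1\cup\dots\cup R_{2s}$ and $\Sigma_i=\Sigma(R_i)$. An element $x\in X\setminus R$ was available throughout, so for every $i$,
\[
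|\Sigma_i\setminus(\Sigma_i+x)|=|(\Sigma_i+x)\setminus\Sigma_i|\le|\Sigma_i|/16.
\]

Choose $q_i\in\Sigma_i$ uniformly and independently. Call the index $i$ \emph{good} for $x\in X\setminus R$ if both $q_i+x$ and $q_i-x$ lie in $\Sigma_i$. This fails with probability at most $1/8$. So, for a given $x$, the probability that it fails for at least $s$ indices is at most $\binom{2s}{s}8^{-s}\le2^{-s}$. Since $|X|\le|\Sigma(X)|<2^s$, we can fix the $q_i$ so that every $x\in X\setminus R$ has more than $s$ good indices. Put $q=q_1+\dots+q_{2s}$.

Given $x_1,\ldots,x_t\in X\setminus R$ with $t\le s$, choose distinct indices $i_1,\ldots,i_t$ with $i_j$ good for $x_j$. Replacing each $q_{i_j}$ by $q_{i_j}\pm x_j$ shows that
\[
q\pm x_1\pm\dots\pm x_t\in\Sigma_1+\dots+\Sigma_{2s}=\Sigma(R).\qedhere
\]
\end{proof}

\subsection{Finding the character}

The second lemma says that a character separates $Y$ from any point that is not a short signed sum of elements of $Y$.

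\begin{lemma}\label{lem:character}
Let $\ell,w\ge1$ be integers and let $s=2\ell w$. Let $Y$ be a finite nonempty subset of a lattice $\Lambda$ with $|W_s(Y)|<2^\ell$, and let $z\in\Lambda\setminus W_s(Y)$. Then some character $\chi$ of $\Lambda$ satisfies
\begin{equation}\label{eq:character}
\frac{w^2}{|Y|}\sum_{y\in Y}|1-\chi(y)|^2<|1-\chi(z)|^2.
\end{equation}
\end{lemma}

\begin{proof}
Write $W_i=W_i(Y)$. Since $|W_0|=1$ and $|W_{\ell w}|<2^\ell$, there is $j\in\{0,w,\ldots,(\ell-1)w\}$ with $|W_{j+w}|<2|W_j|$. Define $f=\sum_{i=j}^{j+w-1}\mathbf 1_{W_i}$. For $x\in\Lambda$, Plancherel's identity gives
\[
D(x):=\sum_{g\in\Lambda}|f(g+x)-f(g)|^2=\int|1-\chi(x)|^2\,|\hat f(\chi)|^2\,d\chi,
\]
where $\hat f(\chi)=\sum_gf(g)\overline{\chi(g)}$ and $d\chi$ is the uniform probability measure on the torus of characters.

Let $y\in Y$. Since $W_i\pm y\subseteq W_{i+1}$, the difference $|f(g+y)-f(g)|$ is at most $1$, and it vanishes for $g\notin W_{j+w}$. Hence $D(y)<2|W_j|$. On the other hand, $f$ is supported on $W_{s/2}$ and $z\notin W_{s/2}-W_{s/2}$, so $f$ and its translate by $z$ have disjoint supports. As $f=w$ on $W_j$, we get $D(z)\ge2w^2|W_j|$. Therefore
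\[
\frac{w^2}{|Y|}\sum_{y\in Y}D(y)<D(z).
\]
This is \eqref{eq:character} integrated against $|\hat f(\chi)|^2\,d\chi$, so \eqref{eq:character} holds for some $\chi$.
\end{proof}

It remains to find a point $z$ of bounded norm to which Lemma \ref{lem:character} applies. We do so by walking from $q$ towards the origin.

\begin{proof}[Proof of Theorem \ref{thm:struc}]
Let $X=A\setminus\{0\}$. Since $A$ is non-averaging, no nonempty subset of $X$ has sum zero. Put
\[
\ell=\lfloor\log N\rfloor+1,\qquad w=\lceil5/\delta\rceil,\qquad s=2\ell w.
\]
We have $N\ge m\ge2$, so $\ell\le2\log N$. Also $w\le6/\delta$. Hence
\[
33s\ell\le\frac{33\cdot48(\log N)^2}{\delta}\le\frac{c^2m}{50\sqrt d}.
\]
In particular $s\le m$. So $\Sigma(X)$ and $W_s(X)$ both lie in $\Lambda\cap[-2m,2m]^d$ and have fewer than $2^\ell$ elements. Take $R$ and $q$ from Lemma \ref{lem:reserve}, and let $Y=X\setminus R$. Then
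\begin{equation}\label{eq:R}
|R|+1\le\frac{c^2m}{50\sqrt d},
\end{equation}
and so $Y$ is nonempty.

We construct a nonempty set $S\subseteq Y$ for which $z=q+\sigma(S)$ satisfies $\|z\|\le4d/c$. Initially let $S$ be any one-element subset of $Y$, so that $\|z\|\le2\sqrt d(|R|+1)$. While $\|z\|>4d/c$, add to $S$ an element $x\in Y\setminus S$ with $\langle x,z\rangle\le-c\|z\|$. For such an $x$,
\[
\|z+x\|^2\le\|z\|^2-2c\|z\|+4d\le(\|z\|-c/2)^2.
\]
Thus there are at most $4\sqrt d(|R|+1)/c$ steps, and by \eqref{eq:R} we have $|R|+|S|\le cm/10$ throughout. Since $0$ is $c$-deep, at least $cm$ elements of $X$ satisfy $\langle x,z\rangle\le-c\|z\|$. So a suitable $x$ is always available, and the process ends with $\|z\|\le4d/c$.

If $z$ belonged to $W_s(Y)$, we would have $-\sigma(S)=q-z\in\Sigma(R)$. Then $S$ together with a subset of $R$ would be a nonempty subset of $X$ with sum zero. Hence $z\notin W_s(Y)$, and Lemma \ref{lem:character} gives a character $\chi$ satisfying \eqref{eq:character}. In particular $\chi(z)\ne1$, so \eqref{eq:struc} holds for $x=0$. By Markov's inequality, it fails for at most $|Y|/(w\delta)^2\le m/25$ elements of $Y$. Since $|R|\le m/50$, the theorem follows.
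\end{proof}

\section{Non-averaging sets}\label{sec:non-averaging}

A \emph{lattice set} is a finite nonempty subset $A$ of a Euclidean space such that the group $\Lambda(A)$ generated by $A-A$ is discrete. Let $k=\dim A$ be the dimension of its affine hull. Then $\Lambda(A)$ is a lattice in a $k$-dimensional subspace, and the \emph{normalized volume} of $A$ is
\[
V(A)=\frac{k!\Vol_k(\conv A)}{\det\Lambda(A)}.
\]
For $k=0$ we take both numerator and denominator to be $1$. An affine change of coordinates affects neither $V(A)$ nor the non-averaging property. We also have
\begin{equation}\label{eq:monotone}
1\le V(A')\le V(A)\qquad\text{for all nonempty }A'\subseteq A.
\end{equation}
To see this, add points one at a time. A point in the current affine hull can only enlarge the convex hull and the lattice. A point at distance $t>0$ from that affine hull multiplies both the numerator and the denominator by $t$.

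We say that an exponent $\beta\ge0$ is \emph{$d$-admissible} if $V(A)\gg_{d,\beta}|A|^\beta$ for all non-averaging lattice sets $A$ of dimension at most $d$. By \eqref{eq:monotone}, the exponent $0$ is $d$-admissible for every $d$. The next lemma improves on this one step at a time.

\begin{lemma}\label{lem:step}
Let $d\ge1$ and $\beta\in(0,4]$ satisfy $\beta(d-1)<d+1$. If some $\gamma>\beta-1$ is $(d+1)$-admissible, then $\beta$ is $d$-admissible.
\end{lemma}

\begin{proof}
All constants in this proof may depend on $d$, $\beta$ and $\gamma$. We have $\beta(k-1)<k+1$ for every $k\in[d]$. So Lemma \ref{lem:convex}, applied with a sufficiently small fixed $r$, gives constants $c,\rho\in(0,0.9)$ with the following property. For $k\in[d]$, any finite nonempty $A\subset[-1,1]^k$ with no $c$-deep point has a subset $A'$ with
\begin{equation}\label{eq:cap}
|A'|\ge\rho|A|\qquad\text{and}\qquad k!\Vol_k(\conv A')<(|A'|/|A|)^\beta.
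\end{equation}
Put $K=2\rho^{-\beta}$ and
\[
\Phi(A)=K^{\dim A}\,\frac{V(A)}{|A|^\beta}.
\]
It suffices to prove that $\Phi(A)\gg1$ for every non-averaging lattice set $A$ of dimension at most $d$. After passing to a subset, we may assume that $\Phi(A')\ge\Phi(A)$ for all nonempty $A'\subseteq A$. Write $m=|A|$, $k=\dim A$ and $\Lambda=\Lambda(A)$. Since $\Phi(A)\ge m^{-\beta}$, we may assume that $m$ is large, and in particular that $k\ge1$. We may also assume that $V(A)\le m^4$, as otherwise $\Phi(A)\ge1$.

\smallskip
\noindent{\bf Step 1:} $A$ has a deep point.

Take a $k$-simplex of largest volume with vertices in $A$, and identify the affine hull of $A$ with $\R^k$ so that these vertices are $0,e_1,\ldots,e_k$. Replacing $e_i$ by $x$ multiplies the volume of the simplex by $|x_i|$, so $A\subset[-1,1]^k$. Moreover $\Z^k\subseteq\Lambda$, and
\begin{equation}\label{eq:coordinates}
k!\Vol_k(\conv A)\ge1,\qquad[\Lambda:\Z^k]=\frac1{\det\Lambda}\le V(A)\le m^4.
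\end{equation}

Let $A'\subseteq A$ have at least $\rho m$ elements. Then $\dim A'=k$, since otherwise \eqref{eq:monotone} would give $\Phi(A')\le K^{-1}\rho^{-\beta}\Phi(A)<\Phi(A)$. So the inequality $\Phi(A')\ge\Phi(A)$ reads
\begin{equation}\label{eq:minimal}
\Big(\frac{|A'|}{m}\Big)^\beta\le\frac{V(A')}{V(A)}=\frac{\Vol_k(\conv A')}{\Vol_k(\conv A)}\cdot\frac1{[\Lambda:\Lambda(A')]}.
\end{equation}
By \eqref{eq:coordinates}, the right side is at most $k!\Vol_k(\conv A')$. Hence no subset satisfies \eqref{eq:cap}, and $A$ has a $c$-deep point. Translate $A$ so that this point is $0$. Then $A\subset\Lambda\cap[-2,2]^k$, while \eqref{eq:coordinates} and \eqref{eq:minimal} are unaffected.

\smallskip
\noindent{\bf Step 2:} Most of $A$ lifts to dimension $k+1$.

By \eqref{eq:coordinates}, the cube $[-2m,2m]^k$ contains at most $(4m+1)^km^4$ points of $\Lambda$. So Theorem \ref{thm:struc} applies with $\delta\ll(\log m)^2/m$. It gives a character $\chi$ and a point $z\in\Lambda$ with $\|z\|\le4k/c$. Write $\chi(x)=e^{2\pi i\theta(x)}$ with $\theta(x)\in(-\frac12,\frac12]$. Since $4|\theta(x)|\le|1-\chi(x)|\le2\pi|\theta(x)|$, the set
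\[
A'=\{x\in A:~|\theta(x)|<2\delta|\theta(z)|\}
\]
has at least $0.9m$ elements. In particular, $\theta(z)\ne0$ and $0\in A'$. As $0.9^\beta>1/2$, both factors on the right of \eqref{eq:minimal} exceed $1/2$. Therefore
\begin{equation}\label{eq:robust}
\Vol_k(\conv A')\ge\frac1{2\cdot k!}\qquad\text{and}\qquad\Lambda(A')=\Lambda.
\end{equation}
Define
\[
\tilde A=\{(x,\theta(x)):~x\in A'\},\qquad\tilde\Lambda=\{(x,t)\in\Lambda\times\R:~e^{2\pi it}=\chi(x)\}.
\]
If $b_1,\ldots,b_k$ is a basis of $\Lambda$, then the vectors $(b_j,\theta(b_j))$ together with $(0,1)$ form a basis of $\tilde\Lambda$. So $\tilde\Lambda$ is a lattice in $\R^{k+1}$ with $\det\tilde\Lambda=\det\Lambda$, and it contains $\tilde A$. The set $\tilde A$ is non-averaging because it projects bijectively onto $A'$.

We claim that $\dim\tilde A=k+1$. Suppose not. Since $0\in\tilde A$ and $A'$ spans $\R^k$, there is then $v\in\R^k$ with $\theta(x)=\langle v,x\rangle$ for all $x\in A'$. By \eqref{eq:robust}, $A'$ generates $\Lambda$, so $\chi(x)=e^{2\pi i\langle v,x\rangle}$ for all $x\in\Lambda$. Taking $x=z$ gives
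\[
0<|\theta(z)|\le|\langle v,z\rangle|\le(4k/c)\|v\|.
\]
Hence $v\ne0$, and $|\langle v,x\rangle|\le(8k\delta/c)\|v\|$ for all $x\in A'$. Thus $A'$ lies in the intersection of $[-2,2]^k$ with a slab of width $16k\delta/c$, and $\Vol_k(\conv A')\ll_d\delta/c$. For large $m$ this contradicts \eqref{eq:robust}, which proves the claim.

\smallskip
\noindent{\bf Step 3:} The lift has small volume.

By the claim, $\Lambda(\tilde A)$ has finite index in $\tilde\Lambda$, so $\det\Lambda(\tilde A)\ge\det\Lambda$. Also $\conv\tilde A\subseteq(\conv A)\times[-\delta,\delta]$. Since $\gamma$ is $(d+1)$-admissible, we obtain
\[
m^\gamma\ll V(\tilde A)\le2(k+1)\delta\,V(A).
\]
Hence $V(A)\gg m^{\gamma+1}/(\log m)^2\gg m^\beta$, and so $\Phi(A)\gg1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main-0} and \ref{thm:main}]
Let $\beta_d\ge0$ be the supremum of the $d$-admissible exponents. Every $\beta\in(0,1/\alpha_d)$ satisfies $\beta\le4$ and $\beta(d-1)<d+1$, so Lemma \ref{lem:step} gives
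\[
\beta_d\ge\min(1/\alpha_d,\ \beta_{d+1}+1)\qquad\text{for all }d\ge1.
\]
The sequence $1/\alpha_d=4,3,2,\frac53,\frac32,\ldots$ drops by at most $1$ at each step. By induction on $j\ge0$, it follows that $\beta_d\ge\min(1/\alpha_d,j)$ for all $d$. The case $j=4$ says that $\beta_d\ge1/\alpha_d$.

Now let $A$ be a nonempty non-averaging subset of a box $B\subset\Z^d$. For every $\beta\in(0,1/\alpha_d)$, admissibility and \eqref{eq:monotone} give
\[
|A|^\beta\ll_{d,\beta}V(A)\le V(B)\le d!\,|B|.
\]
This proves Theorem \ref{thm:main}. The case $d=1$, together with the example \eqref{eq:bosznay}, proves Theorem \ref{thm:main-0}.
\end{proof}

\begin{remark}
The $o(1)$ term can be made explicit. Let $0<\varepsilon<1/4$, and suppose that $\beta\le\min(1/\alpha_d,\gamma+1)-\varepsilon$ in Lemma \ref{lem:step}. Then $k+1-\beta(k-1)\ge\varepsilon$ for all $k\in[d]$, so $1/r$, $1/c$, $1/\rho$ and $K$ can all be taken to be $e^{O_d(1/\varepsilon)}$. We needed $m$ large only to make $\delta/c$ small in terms of $d$, and a threshold of size $e^{O_d(1/\varepsilon)}$ achieves this. In Step 3 we have $m^\varepsilon/(\log m)^2\gg\varepsilon^2$. So each application of the lemma loses a factor $e^{O_d(1/\varepsilon)}$ in the implied constant. Running the induction with the exponents $\min(1/\alpha_d,j)-j\varepsilon$ for $0\le j\le4$ gives
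\[
V(A)\ge e^{-O_d(1/\varepsilon)}|A|^{1/\alpha_d-4\varepsilon}.
\]
With $\varepsilon=(\log|B|)^{-1/2}$, the bound in Theorem \ref{thm:main} becomes $|A|\le|B|^{\alpha_d}e^{O_d(\sqrt{\log|B|})}$.
\end{remark}

\end{document}
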